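# A short proof that unicritical minors form a q-lamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Blokh and Schleicher proved that in every degree $d\ge2$ the minors of unicritical invariant laminations form a lamination, generated by a closed equivalence relation with finite classes. The case $d=2$ is due to Thurston. We give a short, self-contained proof. We define the equivalence relation explicitly and check its properties using cyclic order and lengths of arcs. The proof needs neither the no-wandering-triangles theorem nor any classification of gaps. The same method yields Lavaurs' lemma and the density of periodic minors.

## 1. Introduction

### Definitions

Fix $d\ge2$ and view $\mathbb T=\mathbb R/\mathbb Z$ as the boundary of the unit disk. Put $\sigma(x)=dx$ and $\rho(x)=x+1/d$. These maps act on chords through their ends. For a point, set or chord $X$ we write
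$$X_n=\sigma^n(X).$$
The arc $(x,y)$ runs from $x$ to $y$ in the positive direction. The length of a chord is that of its shorter arc. Two chords *cross* if their four ends are distinct and alternate. The *holes* of a closed subset of $\mathbb T$ are its complementary arcs.

A *lamination* $L$ is a closed family of pairwise non-crossing chords, called *leaves*, that includes all points of $\mathbb T$ as degenerate leaves. We disregard the lamination consisting of points only. A *gap* is the closure of a component of the complement of the leaves in the open disk.

Following [BMOV, BBS], $L$ is *invariant* if $\sigma(L)=L$ and every leaf with non-degenerate image is one of $d$ disjoint leaves with that image. It is *unicritical* if, in addition, $\sigma$ is $d$-to-$1$ on $C\cap\mathbb T$ for some leaf or gap $C$; equivalently, $\rho(C)=C$. The holes of $C\cap\mathbb T$ then have length at most $1/d$, so there is no critical set outside $C$. A *major* is a longest leaf of a unicritical lamination, and a *minor* is the image of a major. The set of all minors is $\mathrm{UML}_d$.

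An equivalence relation on $\mathbb T$ is *laminational* if it is closed, its classes are finite, and distinct classes have disjoint convex hulls. The edges of these hulls, together with the points of $\mathbb T$, form its *q-lamination*.

Our proof rests on one further definition. For a non-empty open arc $I=(a,b)$ with $a\ne b$, the set $\mathbb T\setminus\sigma^{-1}(I)$ consists of $d$ closed arcs of length $(1-|I|)/d$. We call them the *$I$-pieces*.

**Definition.** The arc $I=(a,b)$ is a *wake* if, for every $n\ge0$, the points $a_n$ and $b_n$ lie in a common $I$-piece. Write $x\sim y$ if $x=y$ or if $x$ and $y$ are the ends of a wake.

### Results

**Theorem A.** *Let $d\ge2$.*

1. *Every unicritical lamination has exactly one minor, and every point of $\mathbb T$ is a minor. The unicritical laminations form a compact space.*
2. *The relation $\sim$ is a laminational equivalence relation.*
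3. *The non-degenerate minors are exactly the edges of the convex hulls of the $\sim$-classes.*

*Thus $\mathrm{UML}_d$ is a lamination, and it is the q-lamination of $\sim$.*

### Previous work

For $d=2$ the minor lamination is due to Thurston [Th]. His proof that minors do not cross combines the central strip lemma, the absence of wandering triangles, and transitivity on periodic polygons; see also the account in [BOPT]. Bandt and Keller [BK, Ke] developed the quadratic theory in terms of itineraries.

For general $d$, the statement that $\mathrm{UML}_d$ is a lamination and a q-lamination is the main theorem of Bhattacharya, Blokh and Schleicher [BBS, Theorems 2.8, 2.9 and 4.15]. Theirs is the only proof for all $d$ that I know. It first extends Thurston's three tools. To obtain the equivalence relation, it then uses the classification of infinite gaps, constructs the main cardioid from rotation sets, transfers it into Fatou gaps, and approximates non-periodic minors by other minors.

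### What is new

The contribution is the proof, which also gives the explicit description of the relation by wakes. It uses two observations.

* The orbits of the ends of a wake miss the wake. This bounds the relevant arcs from below, so finiteness follows by adding up lengths (Lemma 3).
* For a non-periodic wake, the angle defining the itineraries can be moved to an end $t$ of the wake. The $\sim$-class of $t$ is then just the set of points with the same itinerary as $t$ (Lemmas 4 and 5).

Non-crossing, transitivity of $\sim$ and finiteness of its classes follow together. No Fatou gap, Siegel gap, cardioid, renormalization or approximation of minors appears, and no result on laminations is quoted.

Several ingredients are classical, and we prove them in the form needed. Proposition 2 is a variant of Thurston's criterion for minors (compare [BBS, Lemma 3.1]) and uses his pullback construction. The area argument in Section 4 is also his. Itinerary classes and non-periodic kneading sequences are used in [BK, Ki]. Lemma 6 and fact (F6) are the shortest-arc argument for orbit portraits [Th, Mi, EMS]. The word "wake" is borrowed from the parameter plane [Mi].

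The proof of Theorem A occupies Sections 2–4. Section 5 adds two further results of [BBS]. We do not reprove their description of gaps or their procedure for drawing $\mathrm{UML}_d$.

## 2. Minors and wakes

Let $I=(a,b)$ be a wake. The piece containing $a$ and $b$ is too short to contain $\mathbb T\setminus I$, so it contains $I$. Hence $|I|\le1/(d+1)$, and a wake is determined by its chord. Since pieces are closed and vary continuously with $I$, **a non-degenerate limit of wakes is a wake**.

For $\theta\in\mathbb T$, the *$\theta$-sectors* are the $d$ arcs $[s,s+1/d)$ with $\sigma(s)=\theta$. Each is mapped by $\sigma$ bijectively onto $\mathbb T$, preserving cyclic order.

**Lemma 1.** *A lamination $L$ is unicritical if and only if $\sigma(L)=L=\rho(L)$. Its leaves then have length at most $1/d$.*

*Proof.* Suppose $\sigma(L)=L=\rho(L)$. A chord longer than $1/d$ crosses its $\rho$-image, so it is not a leaf. A leaf with non-degenerate image is therefore shorter than $1/d$, and its $d$ rotations are disjoint. The leaf through the centre of the disk, or the gap containing the centre if there is no such leaf, is $\rho$-invariant. So $L$ is unicritical.

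Conversely, let $L$ be unicritical. Each non-degenerate leaf has both ends in the closure of one hole of $C\cap\mathbb T$, so its length is at most $1/d$. A leaf of length $1/d$ is an edge of $C$, and so are its rotations.

Let $\ell$ be a shorter non-degenerate leaf, with image $xy$. The $2d$ preimages of $x$ and $y$ alternate on $\mathbb T$. Any leaf with image $xy$ is shorter than $1/d$, so it joins two neighbours. There are only two ways to pair all $2d$ points with neighbours, and both are $\rho$-invariant. By invariance of $L$ we get $\rho(\ell)\in L$. ∎

**Proposition 2.** *Part 1 of Theorem A holds. A non-degenerate chord is a minor if and only if it is the chord of a wake and no two of its iterates cross.*

*Proof.* **From a lamination to a wake.** Let $M$ be a major of $L$, of length $\lambda$, and let $m=\sigma(M)$. The iterates of $m$ are leaves, so they do not cross. If $\lambda=1/d$, every chord of length $1/d$ is a rotation $\rho^j(M)$ or crosses one. So the point $m$ is the only minor.

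Let $\lambda<1/d$. The short closed arc of $M$ maps onto the complement of an open arc $I$ of length $\mu=1-d\lambda$. The chord of $I$ is $m$, and the chords of the $I$-pieces are the leaves $\rho^j(M)$. A chord of length $s\le1/d$ has image of length $\min(ds,1-ds)$. Since $|m|\le\lambda<d\lambda$, we get $|m|=\mu\le\lambda$, and so $\lambda\ge1/(d+1)$. By the same formula, a leaf with length in $[\mu,\lambda]$ has image of length at least $\mu$. Hence $|m_n|\ge\mu$ for all $n$.

Every leaf longer than $\mu/d$ has both ends in one piece. Otherwise neither end is interior to a piece, because the leaf crosses no $\rho^j(M)$. Its ends then lie in $\sigma^{-1}(\bar I)$, in different components, since the components have length $\mu/d$. So each of its two arcs properly contains a piece, and it is longer than $\lambda$, which is impossible.

It follows that the $\rho^j(M)$ are the only majors and that $I$ is a wake.

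**From a wake to a lamination.** Let $m$ be the chord of a wake $I$, and suppose that its iterates do not cross. A chord that does not cross $m$ has both ends in $\mathbb T\setminus I$ or, failing that, both ends in $\bar I$. Define its *pullbacks* as its images under the $d$ continuous branches of $\sigma^{-1}$ on that arc. These branches preserve order, and their $2d$ ranges are arcs with disjoint interiors. So pullbacks of non-crossing chords do not cross.

Let $\mathcal F^0=\{m_n:n\ge0\}$, and let $\mathcal F^{k+1}$ consist of the pullbacks of the chords in $\mathcal F^k$. The wake condition gives $\mathcal F^0\subset\mathcal F^1$. By induction, the $\mathcal F^k$ are well-defined, increasing, non-crossing families containing $m$.

Let $L$ be the closure of their union, together with all points of $\mathbb T$. Then $\sigma(L)=L=\rho(L)$, so $L$ is unicritical. No leaf is longer than an $I$-piece, and the pullbacks of $m$ have that length. So $m$ is the minor.

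**Points and compactness.** Given $\theta$, let $\mathcal F^0$ consist of the chords of the $\theta$-sectors. Let $\mathcal F^{k+1}$ consist of $\mathcal F^0$ and the pullbacks of $\mathcal F^k$ into the $d$ sectors. These families again increase and are non-crossing. As above, they give a unicritical lamination, and its minor is $\theta$.

Finally, being a lamination, the conditions of Lemma 1, and having a leaf of length at least $1/(d+1)$ are all preserved by Hausdorff limits of closed families of chords. This proves compactness. ∎

## 3. Itineraries

Write $x\equiv_\theta y$ if $x_n$ and $y_n$ lie in the same $\theta$-sector for every $n\ge0$. The classes of this equivalence relation are the *$\theta$-classes*. We use four immediate facts.

**(F1)** *The map $\sigma$ sends each $\theta$-class bijectively onto a $\theta$-class, preserving cyclic order. Distinct $\theta$-classes have disjoint convex hulls.*

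The first statement holds because each sector maps bijectively onto $\mathbb T$. For the second, suppose that $x\equiv_\theta y$, that $x'\equiv_\theta y'$, and that $xy$ crosses $x'y'$. Then all four points lie in one sector, so the image chords cross again. By induction, $x\equiv_\theta x'$.

**(F2)** *If $x\equiv_\theta y$ and $x\neq y$, then either $|(x_1,y_1)|=d\,|(x,y)|$ or $\theta\in(x_1,y_1]$.*

The first case occurs when $x$ precedes $y$ in their sector, and the second when $y$ precedes $x$.

**(F3)** *If an arc $J$ contains no $x_n$ or $y_n$ with $n\ge1$, then $x\equiv_\theta y$ holds either for all $\theta\in J$ or for none.*

Indeed, as $\theta$ moves in $J$, no end of a sector meets the orbit of $x$ or $y$.

**(F4)** *Let $\theta\in(a,b]$. Then $(a,b)$ is a wake if and only if $a\equiv_\theta b$ and the orbits of $a$ and $b$ miss $(a,b)$.*

Indeed, each $\theta$-sector contains exactly one $(a,b)$-piece.

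**Lemma 3.** *Let $X$ be a subset of a $\theta$-class. Suppose that $X_1,X_2,\dots$ miss an arc $J\ni\theta$ of positive length. Then*
$$|(x_n,y_n)|\ \ge\ \min\bigl(d^n|(x,y)|,\ |J|\bigr)$$
*for distinct $x,y\in X$ and all $n\ge0$. Consequently $\#X\le1/|J|$.*

*Proof.* By (F2), at each step the arc is either stretched by $d$ or replaced by an arc containing $\theta$, and hence containing $J$. This gives the inequality. Given $N\ge2$ points of $X$, the $N$ holes of their $n$-th image all have length at least $|J|$ when $n$ is large. So $N|J|\le1$. ∎

Let $E(t)$ denote the $t$-class of $t$. Call $t$ *free* if $t_n\notin E(t)$ for all $n\ge1$; that is, if its kneading sequence is not periodic. A free point is not periodic.

**Lemma 4.** *A wake $(a,b)$ is of one of the following two kinds.*

* ***Periodic:*** *$a$ and $b$ are periodic, with the same period.*
* ***Free:*** *for all $\theta\in[a,b]$ and $n\ge1$ we have $a\equiv_\theta b$ and $a\not\equiv_\theta a_n$. In particular, $a$ and $b$ are free.*

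*Proof.* Fix $\theta\in(a,b)$. Suppose $a\equiv_\theta a_p$ for some $p\ge1$. The set $X=\{a_{kp},b_{kp}:k\ge0\}$ lies in one $\theta$-class, and its iterates miss $(a,b)$. By Lemma 3 it is finite. The map $\sigma^p$ sends $X$ injectively into itself and preserves cyclic order, so it rotates $X$. Thus $a$ and $b$ are periodic, and if $\sigma^p$ fixes one of them it fixes both. Taking $p$ to be either period shows that the periods agree.

Otherwise no $a_n$ or $b_n$ with $n\ge1$ lies in the $\theta$-class of $a$ and $b$. In particular, none equals $a$ or $b$, so all of them miss the closed arc $[a,b]$. Now apply (F3) with $J=[a,b]$. ∎

### Free points

**Lemma 5.** *If $t$ is free, then $E(t)$ is finite, and any two of its points are the ends of a wake.*

*Proof.* Let $X\subset E(t)$ be finite, with $t\in X$ and $\#X\ge2$. Let $U=[u,v]$ be the smallest arc containing $X$ within its $t$-sector, so that $|U|<1/2$. We claim that
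$$X_n\cap U=\emptyset\qquad(n\ge1).\tag{1}$$

Since $t$ is free, (F1) shows that $X_n$ and $X$ have disjoint convex hulls for $n\ge1$. So whichever of the arcs $(u_n,v_n]$ and $(v_n,u_n]$ contains $t$ also contains $u$ and $v$, and has length at least $|U|$. By (F2), the other arc is $d$ times as long as its predecessor. By induction, both arcs have length at least $|U|$ for every $n$. Hence $u_n$ and $v_n$ cannot both lie in $(u,v)$. As $X_n$ lies strictly on one side of the chord $uv$, this proves (1).

By (1), (F3) and (F4), every open subarc of $U$ with ends in $X$ is a wake. By Lemma 3, $\#X\le1/|U|$. Enlarging $X$ can only enlarge $U$, so $E(t)$ is finite. ∎

In particular, (1) holds for $X=E(t)$ whenever this set has at least two points.

### Periodic points

**Lemma 6.** *Three distinct periodic points in one $\theta$-class lie on one orbit.*

*Proof.* Let $P$ be the union of their orbits. The $\theta$-classes cut $P$ into sets $F,F_1,\dots,F_{r-1}$ of equal size $N\ge3$, permuted cyclically by $\sigma$. Write their holes as half-open arcs. The rule $(x,y]\mapsto(x_1,y_1]$ permutes these holes, and it suffices to show that it has only one cycle. By (F2), a shortest hole in any cycle contains $\theta$.

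Let $H$ be a shortest hole of all, say a hole of $F$. Suppose there are holes outside its cycle, and let $H'$ be a shortest one. Both contain $\theta$, so $H'$ is a hole of some $F_i\ne F$. If $H'$ missed $F$, it would lie strictly inside $H$, which is impossible. So $H'$ meets $F$, and by (F1) it contains $F$.

Then $N-1$ holes of $F$ lie strictly inside $H'$. By the choice of $H'$, they belong to the cycle of $H$. But $\sigma^r$ rotates the $N$ holes of $F$, so its orbits on them have equal size. One orbit has at least $N-1>N/2$ elements, so there is only one. Every cycle of holes includes a hole of $F$, so $H'$ cannot exist. ∎

**Lemma 7.** *Distinct periodic wakes have disjoint chords.*

*Proof.* Suppose the chords meet. If the wakes have a common point $\theta$, then all their ends lie in one $\theta$-class, by (F4) and (F1). There are at least three ends, so they lie on one orbit by Lemma 6. But of two distinct overlapping open arcs, one contains an end of the other. This contradicts (F4).

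Otherwise the wakes are adjacent, say $(a,b)$ and $(b,c)$, with $a,b,c$ in positive cyclic order. These points are periodic, so $a_n,b_n,c_n$ are distinct for every $n$. By the definition of a wake, for each $n$ there are $s,s'\in\sigma^{-1}(b)$ with
$$a_n,b_n\in[s,s+1/d),\qquad b_n,c_n\in(s',s'+1/d].$$
As long as $b_{n+1}\ne b$, we have $s=s'$, so $\sigma$ preserves the cyclic order of $a_n,b_n,c_n$. Hence this order is still positive at the first $n\ge0$ with $b_{n+1}=b$. But for that $n$ we have $a_n\in(b_n,b_n+1/d)$ and $c_n\in(b_n-1/d,b_n)$, so the order is negative. This is a contradiction. ∎

## 4. Proof of Theorem A

Part 1 is contained in Proposition 2.

**Part 2.** The relation $\sim$ is closed because a non-degenerate limit of wakes is a wake.

Suppose that the chords of two distinct wakes $(a,b)$ and $(a',b')$ meet. By Lemmas 4 and 7 we may assume that $(a,b)$ is free. One of its ends, say $t$, lies in $[a',b']$. Lemma 4 gives $a\equiv_t b$.

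We also have $a'\equiv_t b'$. If $t\in(a',b')$, this is (F4). Otherwise $t$ is an end of $(a',b')$, so that wake is free and Lemma 4 applies. Since the chords meet, (F1) puts all four ends in $E(t)$. By Lemma 5 they are pairwise related by $\sim$.

For chords with a common end, this proves that $\sim$ is transitive. For crossing chords, it proves that distinct classes have disjoint convex hulls.

A class with more than one point contains an end $t$ of a wake. If that wake is periodic, the class consists of its two ends, by Lemmas 4 and 7. If it is free, the class is $E(t)$, by Lemmas 4 and 5. So all classes are finite.

**Part 3.** Let $m$ join two points of a $\sim$-class $A$. By Proposition 2, we must show that the iterates of $m$ are pairwise non-crossing exactly when $m$ is an edge of the hull of $A$.

First let $m$ be the chord of a periodic wake, so that $m$ is an edge. If two iterates of $m$ crossed, their successive images would keep crossing, by (F1). Then some iterate would cross $m$ itself and have an end in the wake, contrary to (F4).

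Now let $A=E(t)$ with $t$ free. By (F1), the $A_n$ are $t$-classes, their hulls are equal or disjoint, and $\sigma$ takes edges to edges and diagonals to diagonals. So the iterates of an edge never cross.

Suppose $\#A\ge3$. By (1) and Lemma 3, the distances between the points of $A_n$ are bounded below by a positive constant independent of $n$. So are the areas of their hulls. The disk has finite area, so
$$A_k=A_{k+r}\quad\text{for some }k\ge0,\ r\ge1.\tag{2}$$
The points of $A_k$ are then periodic. By Lemma 6, some $\sigma^j$ sends one of them to the next in cyclic order. By (F1), $\sigma^j$ rotates $A_k$ by one step. If $m$ is a diagonal, then $m_k$ crosses its rotation $m_{k+j}$. This proves part 3.

Both conditions in Proposition 2 pass to non-degenerate limits, and all points are minors. So $\mathrm{UML}_d$ is closed, and it is the q-lamination of $\sim$. ∎

## 5. Two complements

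This section is not needed for Theorem A. It proves Lavaurs' lemma ([La] for $d=2$, [BBS, Theorem 5.3] in general) and the density statement behind [BBS, Lemma 4.16].

**Theorem B.**

1. *If $I'\subsetneq I$ are periodic wakes of the same period, then their chords are separated by a periodic minor of lower period.*
2. *Every non-degenerate minor is a limit of non-degenerate periodic minors.*

By Theorem A, the chord of a periodic wake is a minor and meets the chord of no other wake. So a periodic wake and any other wake are nested or disjoint. We also use the fact that an increasing self-map $f$ of a compact interval has a fixed point, namely $\sup\{x:f(x)\ge x\}$.

Fix $\theta$ and $x$. Let $Z^n(x)$ be the set of $z$ such that $z_k$ and $x_k$ share a $\theta$-sector for $0\le k<n$. Then $\sigma^n$ maps $Z^n(x)$ bijectively onto $\mathbb T$, preserving cyclic order. Call its inverse $g$.

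**(F5)** *If $z\in Z^{n-1}(x)\setminus Z^n(x)$, then $g$ is increasing as a map $[\theta,\theta+1)\to(z,z+1)$.*

Indeed, the first inverse step is increasing onto a sector that omits $z_{n-1}$. The remaining steps preserve cyclic order and take $z_{n-1}$ to $z$.

**(F6)** *Let $\theta$ be non-periodic, and let $x\equiv_\theta y$ be distinct periodic points. Then $\theta$ lies in a periodic wake that is no longer than the chord $xy$ and has its ends on the orbits of $x$ and $y$.*

To see this, form $P$ and the sets $F_i$ from $x,y$ as in Lemma 6, and take a shortest hole. It contains $\theta$, necessarily in its interior. If its interior met $P$, it would contain a whole set $F_i$, and hence a shorter hole. So its interior is a wake by (F4).

**Lemma 8.** *Let $I=(a,b)$ be a wake, and let $\theta\in I$ be non-periodic with $\theta\notin Z^n(a)$. Then $\theta$ lies in a periodic wake $W\subset I$ of period at most $n$.*

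*Proof.* Take $n$ minimal, and represent all points in $[\theta,\theta+1)$, so that $b<a$. By (F5) with $z=\theta$, the map $g$ onto $Z^n(a)$ is increasing. No $\theta_k$ is an end of a sector, so a neighbourhood of $\theta$ misses $Z^n(a)$. Thus $\sup g<\theta+1$.

Since $a_n,b_n\in[b,a]$, we have $g(b)\le g(b_n)=b$ and $g(a)\ge g(a_n)=a$. So $g$ has a fixed point in each of $[\theta,b]$ and $[a,\sup g]$. These two points lie in $\bar I\cap Z^n(a)$ and are fixed by $\sigma^n$, so they belong to one $\theta$-class. By (F6), $\theta$ lies in a wake $W$ of period dividing $n$ with $|W|\le|I|$. The two wakes are nested, so $W\subset I$. ∎

*Proof of Theorem B(1).* Let $I=(a,b)$ and $I'=(a',b')$ have period $p$. None of $a'_1,\dots,a'_{p-1}$ equals $a'$. So we can choose a non-periodic $\theta\in I'$ so close to $a'$ that $\theta\in Z^{p-1}(a')$ and $[a',\theta]$ contains no point of period less than $p$.

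Suppose $a'\in Z^{p-1}(a)$. Then $a,a',b',b$ keep their cyclic order up to time $k=p-1$. The $I'$-piece containing $a'_k$ and $b'_k$ is $[b'_k,a'_k]$, because these points map to the ends of $I'$. By the cyclic order, this piece contains $a_k$. Hence $a'\in Z^p(a)$, and so $a'\equiv_\theta a$. Lemma 6 now puts $a'\in I$ on the orbit of $a$, contrary to (F4).

Therefore $\theta\notin Z^{p-1}(a)$. Lemma 8 gives a wake $W$ of period less than $p$ with $\theta\in W\subset I$. By the choice of $\theta$, it contains $a'$, and hence contains $I'$. ∎

*Proof of Theorem B(2).* It suffices to treat a minor that is the chord of a free wake $I=(a,b)$. Let $A$ be the $\sim$-class of $a$.

**Case 1: $I\cap A=\emptyset$.** Let $\theta\in I$ be non-periodic. If $\theta\equiv_\theta a$, then $\theta$ is free by Lemma 4, and $\theta\in A$ by Lemma 5, a contradiction. So Lemma 8 applies to $\theta$ for some $n$.

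Let $\Omega$ be the union of the periodic wakes contained in $I$. We have shown that the compact set $S=\bar I\setminus\Omega$ is countable. Periodic wakes are nested or disjoint, so each component of $\Omega$ is an increasing union of them, and is itself a wake. Thus consecutive points of $S$ are $\sim$-equivalent.

If $S$ were infinite, its accumulation points would form a non-empty countable compact set, which has an isolated point. Next to that point, $S$ would contain an infinite sequence of consecutive points, giving an infinite class. So $S$ is finite and lies in $A$. Hence $\Omega=I$, and $I$ is an increasing union of periodic wakes.

**Case 2: there is $t\in I\cap A$.** Then $t$ is free and $A=E(t)$. Since $ab$ is an edge, $A\subset[a,b]$. By (1) and (2), for all small $\varepsilon>0$ the sets $A_n$ with $n\ge1$ miss $V=[a-\varepsilon,b+\varepsilon]$. Take $\theta=t$ and write $Z^n=Z^n(t)$.

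We claim that $\bigcap_n\overline{Z^n}=A$. If $z$ lies in this intersection, each $z_j$ lies in the closure of the sector of $t_j$. Suppose $z_k=t$ for some $k\ge1$. Since no $t_j$ is an end of a sector, this gives $t\equiv_t t_k$, contrary to freeness. So no $z_j$ is an end of a sector, and $z\in A$. This proves the claim.

By compactness, $Z^k\subset V$ for some $k$. The set $Z^k$ is a finite union of arcs $[\,\cdot\,,\cdot\,)$, and by (1) it contains a neighbourhood of $a$. Its first point $z$ in $V$ therefore precedes $a$ and is not in $A$. Choose $n>k$ with $z\in Z^{n-1}\setminus Z^n$. By (F5), the corresponding map $g$ is increasing from $[t,t+1)$ into $V$.

In $[t,t+1)$, the points $a_n,b_n$ come after $V^+=[b,b+\varepsilon]$ and before $V^-=[a-\varepsilon,a]$. Since $g(a_n)=a$ and $g(b_n)=b$, the map $g$ sends $V^+$ increasingly into $V^-$, and $V^-$ increasingly into $V^+$. So $g\circ g$ has a fixed point $x\in V^-$.

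The map $\sigma^n$ swaps the two points $x,g(x)\in Z^n$, so they are periodic and lie in one $t$-class. By (F6), $t$ lies in a periodic wake $W$ with $|W|\le|I|+2\varepsilon$. The chord of $W$ misses the hull of $A$, so $W$ contains $A$, and hence contains $I$. Letting $\varepsilon\to0$ completes the proof. ∎
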